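\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Power-law hopping conductivity of a suspension of flexible wires in an insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hopping in an insulator filled with metallic wires, coiled or straight, when each wire overlaps $N\gg1$ others. In the existing scaling theory, activated conduction turns directly into Mott or Efros-Shklovskii (ES) variable range hopping. We show that a power law $\sigma\propto(T/T_P)^{\nu}$ lies in between and covers, up to logarithms, a factor $N$ in temperature. It appears because the number of wires accessible by cotunneling grows exponentially with the tunneling action. The exponent is $\nu=4/\pi nL^2a$, where $n$ and $L$ are the concentration and length of the wires and $a$ is the decay length in the insulator. We obtain $\nu$ and $T_P$, with their numerical coefficients, by proving an asymptotic formula for the percolation threshold of the three-dimensional resistor network. A scaling argument further shows that the charging energy of a wire is $N$ times larger than previously assumed. The ES law is unchanged, but the Mott regime disappears unless the level spacing exceeds this larger energy.
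\end{abstract}
\maketitle

\section{Introduction}

Composites of metallic granules in an insulator usually conduct at low temperatures by variable range hopping (VRH),
\be \sigma=\sigma_0\exp[-(T_0/T)^{\alpha}]. \label{eq:VRH}\ee
For compact granules the observed Efros-Shklovskii (ES) value $\alpha=1/2$ is well understood. Charged impurities supply states at the Fermi level, the Coulomb interaction opens a soft gap, and long hops proceed by cotunneling through intermediate granules~\cite{Zhang,FI,BLV}. Composites of nanotubes or conducting polymers show both $\alpha=1/2$ and the Mott value $\alpha=1/4$~\cite{Benoit,Reghu}.

The scaling theory for long wires was constructed by Hu and Shklovskii, first for straight wires~\cite{HS1} and then for Gaussian coils~\cite{HS2}. Their phase diagrams consist of ES, Mott and activated nearest neighbor hopping (NNH) regimes. To our knowledge these diagrams have not been revised since. Later critical path calculations for elongated fillers addressed the concentration dependence of the tunneling conductivity~\cite{Ambrosetti}. Power laws in $T$ have been discussed for individual wires, as an approximation to VRH in a finite sample~\cite{Rodin} or as a result of inelastic cotunneling~\cite{FI2}. The mechanism found here is different and belongs to the bulk network.

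We consider the system of Ref.~\onlinecite{HS2}. Clean wires of contour length $L$, persistence length $p$ and diameter $d$ are frozen at random with concentration $n$, far below the percolation threshold $n_c\sim1/L^2d$. The size of a wire is $R=\sqrt{Lp}$, and straight wires correspond to $p=L$. The large parameters are the overlap number and the tunneling action between nearest neighbors,
\be N=nR^3,\qquad \nu=\frac{2r_n}{a}=\frac{4}{\pi nL^2a}. \label{eq:nu}\ee
Here $r_n=2/\pi nL^2$ is the typical gap between a wire and its closest neighbor, and $a$ is the decay length of the wave function in the insulator. We write the density of states (DOS) at the Fermi level as $g_0=n/W$.

Our main result is the law
\be \sigma=\sigma_0\left(\frac{T}{T_P}\right)^{\nu},\qquad
T_P=\frac{z^2}{8}\frac{W}{\nu}\approx0.424\,\frac{W}{\nu}, \label{eq:main}\ee
where $z\approx1.841$ is the first zero of the derivative of the Bessel function $J_1$. It holds for $T_P/N\ll T\ll T_P$, up to a logarithmic factor in the lower limit, and for any ratio $L/p$.

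The reason is simple. Wires are so thin that two close neighbors of one wire are almost never close to each other. Their contacts therefore form a tree, and about $e^{t}$ wires can be reached by cotunneling with an action below $\nu t$. A fraction of order $\nu T/W$ of them have a suitable energy. An electron finds one when $t\approx\ln(W/\nu T)$, which gives $\sigma\propto T^\nu$. Three-dimensional space restricts this growth only when $e^t$ reaches $N$, and only then does Eq.~(\ref{eq:VRH}) take over. The whole temperature dependence comes from a logarithm in the exponent, so a scaling theory that omits logarithms cannot detect it. Yet $\sigma$ changes by a factor of roughly $N^{\nu}$ across this regime.

The paper is organized as follows. In Sec.~\ref{sec:DOS} we estimate $W$ and the Coulomb gap. In Sec.~\ref{sec:net} we define the resistor network and bound the number of its loops. In Sec.~\ref{sec:perc} we find its percolation threshold, which gives Eq.~(\ref{eq:main}). Section~\ref{sec:regime} presents the revised phase diagram, and Sec.~\ref{sec:concl} discusses the limits of the theory. Sections~\ref{sec:net} and \ref{sec:perc} contain proofs for the model defined there. Sections~\ref{sec:DOS} and \ref{sec:regime} are scaling arguments, in which the sign $\sim$ ignores numerical and logarithmic factors.

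\section{Density of States}\label{sec:DOS}

We take the electrostatics of the suspension from Ref.~\onlinecite{HS2}. The wires form a mesh of size $r$, with contour length $g$ per mesh. For $nLp^2<1$ one has $r\sim1/nLp$ and $g\sim r^2/p$, and otherwise $r\sim g\sim(nL)^{-1/2}$. The capacitance between one wire and all the others, and the macroscopic dielectric constant, are
\be C\sim\frac{\kappa rL}{g}\sim\kappa L\min(1,nLp^2),\qquad
\kappa_{\rm eff}\sim\frac{NC}{R}, \label{eq:C}\ee
where $\kappa$ refers to the insulator. At wave vectors $q>1/R$ the dielectric function is $\epsilon(q)\sim\kappa(1+1/q^2r^2)$.

In Refs.~\onlinecite{HS1} and \onlinecite{HS2} the charging energy was taken to be $E_c=e^2/\kappa_{\rm eff}R$. However, $\kappa_{\rm eff}R$ is the capacitance of $N$ wires connected in parallel, whereas an added electron stays on one wire. Its charging energy is $E_1=e^2(\hat C^{-1})_{ii}$, where $\hat C$ is the capacitance matrix. This matrix is positive definite, so $(\hat C^{-1})_{ii}\ge1/\hat C_{ii}\sim1/C$.

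A direct estimate shows that this bound is reached. If $S(q)$ is the structure factor of one wire, with $S(0)=1$ and $S(1/r)\sim g/L$, then
\be E_1\sim e^2\!\int\!\frac{S(q)\,d^3q}{q^2\epsilon(q)}
\sim\frac{e^2S(1/r)}{\kappa r}\sim\frac{e^2}{C}\sim NE_c. \label{eq:E1}\ee
The integral is dominated by $q\gtrsim1/r$, that is, by the unscreened field near the wire. The region $q\sim1/R$ contributes only $E_c$, which is the typical interaction between two \emph{different} overlapping wires.

Successive addition energies of a wire are separated on average by $E_1+\delta$, where $\delta$ is the quantum level spacing. Charged impurities shift this ladder at random~\cite{Zhang}. Every wire has its own ladder, and therefore
\be g_0=n/W,\qquad W\sim E_1+\delta. \label{eq:g0}\ee
In our notation the DOS of Ref.~\onlinecite{HS2} is $n/\max(E_1,N\delta)$. It agrees with Eq.~(\ref{eq:g0}) only for $\delta<E_1/N$.

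The width of the Coulomb gap~\cite{SE} is
\be \Delta\sim\left(\frac{g_0e^6}{\kappa_{\rm eff}^3}\right)^{1/2}
\sim\frac{E_1}{N}\left(\frac{E_1}{W}\right)^{1/2}\lesssim\frac WN. \label{eq:gap}\ee
Hops in the power-law regime use energies of order $\nu T\gg W/N$, so the gap does not affect them.

One qualification is needed for $np^3>1$. A wire then has $L/r<N$ especially close neighbors, with interaction energy $E_1r/L$. The mean number of them with a level within this energy of the Fermi level is $E_1/W\lesssim1$. We thus expect them to change $g_0$ by at most a factor of order one, which would affect $T_P$ but not $\nu$. Below we treat the levels as independent.

\section{Tunneling Network}\label{sec:net}

\subsection{Model}

Each wire is a freely jointed chain of $M=L/p\ge1$ straight links of length $p$ and negligible thickness. The wires form an isotropic Poisson ensemble, and $\mu(dw)$ denotes the mean number of wires with position and shape in $dw$. Each wire has one level $\epsilon_i$. The levels are independent and uniform in $[-W/2,W/2]$.

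As in Refs.~\onlinecite{HS2} and \onlinecite{S84}, an electron accumulates action only in the gaps between wires. We measure gaps in units of $r_n$. The length of a sequence of wires is the sum of its gaps, and $t_{ij}$ is the smallest length of a sequence joining $i$ to $j$. The Miller-Abrahams resistances~\cite{MA,SE} are
\begin{align}
{\cal R}_{ij}&={\cal R}_0\exp\{\nu[t_{ij}+X(x_i,x_j)]\},\label{eq:R}\\
X(x,x')&=\tfrac12(|x|+|x'|+|x-x'|).
\end{align}
The reduced energies $x_i=\epsilon_i/\nu T$ have probability density
\be \tau=\nu T/W.\ee
Two wires are \emph{bonded} if
\be t_{ij}+X(x_i,x_j)\le u. \label{eq:bond}\ee
Let $u_c$ be the threshold above which the bonds form an infinite cluster. For $\nu\gg1$ the standard percolation method~\cite{AHL,SE} gives $\sigma=\sigma_0e^{-\nu u_c}$ with exponential accuracy. Equation~(\ref{eq:main}) is therefore a consequence of the following statement.

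\medskip
\noindent\textbf{Theorem.} \emph{Let $N\to\infty$ and $\tau\to0$ in such a way that $N\tau/\ln^6N\to\infty$. Then, uniformly in $M\ge1$,}
\be u_c-\ln\frac{z^2}{8\tau}\to0. \label{eq:theorem}\ee

In the proof we put $u=\ln(c/\tau)$ with fixed $c$, so that $1\ll u<\ln N$. The largest relevant gap is $H=ur_n$, and
\be H/p=2u/\pi N\sqrt M\ll1. \label{eq:H}\ee
The letter $A$ denotes constants independent of $N$, $M$ and $\tau$.

\subsection{Distribution of gaps}

Two links at an angle $\gamma$ are closer than $h$ if their relative position lies in a volume~\cite{Onsager}
\be 2p^2h\sin\gamma+2\pi ph^2+4\pi h^3/3. \label{eq:vol}\ee
We differentiate in $h$, use $\langle\sin\gamma\rangle=\pi/4$, and sum over the $M^2$ pairs of links. For a given wire of \emph{any} shape, the mean number of wires with a gap in $dt$, at $t\le u$, is then at most
\be (1+Au/N)\,dt. \label{eq:gaps}\ee

The first term of Eq.~(\ref{eq:vol}) describes links whose common perpendicular ends inside both of them. If its length is below $H$, we call such a pair a \emph{crossing}. The mean number of crossings of a given wire with reduced length in $dt$ is exactly $dt$. The crossing points are distributed uniformly along both wires.

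Mean numbers of tree-shaped configurations of distinct Poisson wires are obtained by integrating over the wires one at a time. Sequences of $k$ gaps with total length in $dt$ have weight $t^{k-1}dt/(k-1)!$, and the sum over $k$ is
\be e^{t}\,dt. \label{eq:paths}\ee
With this weight, the intermediate wires form a Poisson sequence of unit density in $(0,t)$. The correction in Eq.~(\ref{eq:gaps}) gives a factor $1+O(u^2/N)\to1$ per sequence, which we omit. Locally, the network is thus the Poisson weighted infinite tree of probability theory~\cite{AS}.

\subsection{Loops}

We need to know how far the tree picture extends. Let $B(w)$ be the set of all possible wires within a distance $H$ of $w$, and let $\chi(w,w')$ be the number of crossings of two wires. We claim that for arbitrary fixed wires $w_0$ and $w_1$
\begin{align}
\int_{B(w_0)}\!\mu(dw)\,\mu[B(w)\cap B(w_1)]&\le\omega,\label{eq:loop1}\\
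\int_{B(w_0)}\!\mu(dw)\!\int\!\mu(dw')\,\chi(\chi-1)&\le\omega,\label{eq:loop2}
\end{align}
where $\chi=\chi(w,w')$ and
\be \omega=Au^3\ln N/N. \label{eq:omega}\ee

If two links come within $H$, they contain pieces of length $H$ all of whose points are within $3H$ of each other. The indicator of this event is therefore at most
\be 36\pi H\iint f[{\bf r}(s)-{\bf r}'(s')]\,ds\,ds', \label{eq:ind}\ee
where the integrals run along the links and $f$ is the uniform probability density in a ball of radius $3H$. Its Fourier transform obeys $|f_q|\le A\min[1,(qH)^{-2}]$.

In Fourier space, integration over the position and shape of a wire gives $nL^2S(q)$. Here $S=S_1/M+S_2$, where $S_1\le\min(1,\pi/qp)$ is the structure factor of one link. Pairs of different links give
\be S_2=\frac{2}{M^2}\left[\frac{{\rm Si}(qp)}{qp}\right]^2
\sum_{l<l'}\left(\frac{\sin qp}{qp}\right)^{l'-l-1}.\ee
Summing the geometric series, we get $|S_2|\le A\min[1,(qR)^{-2}]$. For a fixed wire of any shape, the Cauchy inequality over its links shows that the angular average of $|\int e^{i{\bf qr}(s)}ds|^2$ is at most $L^2S_1$.

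Applying Eq.~(\ref{eq:ind}) to the three contacts in Eq.~(\ref{eq:loop1}), we bound its left side by
\be An^2H^3L^6\int|f_q|^3S^2S_1\,d^3q.\ee
In Eq.~(\ref{eq:loop2}) the integral over the position of $w$ gives at most $Au$, whatever its shape. Two distinct crossings cannot use the same pair of links, so the left side is at most
\be Au\,nH^2L^4\int|f_q|^2\,|S^2-(S_1/M)^2|\,d^3q.\ee
Both prefactors are of order $u^3/n$. In both integrals the structure factors are bounded by $A\min[1,(qR)^{-4}]$ for $qp<1$ and by $A/q^3L^2p$ for $qp>1$. Each integral is therefore at most
\be \frac{A}{R^3}\left[1+\frac{\ln(p/H)}{\sqrt M}\right]\le\frac{A\ln N}{R^3},\ee
where we used Eq.~(\ref{eq:H}). This proves Eqs.~(\ref{eq:loop1}) and (\ref{eq:loop2}).

\section{Percolation Threshold}\label{sec:perc}

\subsection{Branching ratio}

By Eqs.~(\ref{eq:bond}) and (\ref{eq:paths}), a wire with energy $x$ is bonded on average to $ce^{-X(x,x')}dx'$ wires with energy in $dx'$. This leads to the eigenvalue problem
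\be \int e^{-X(x,x')}\psi(x')\,dx'=\Lambda\psi(x). \label{eq:eig}\ee
For even $\psi$, in the variable $y=e^{-|x|}$, the left side is
\be y\int_y^1\frac{\psi\,dy'}{y'}+\int_0^y\psi\,dy'+y\int_0^1\psi\,dy'. \label{eq:three}\ee
The last term comes from energies of opposite sign. Take
\be \psi=\sqrt y\,J_1(z\sqrt y),\qquad\Lambda=4/z^2.\ee
This function obeys $\Lambda y\psi_{yy}=-\psi$ and vanishes at $y=0$. Substitution turns Eq.~(\ref{eq:three}) into
$$\Lambda\psi+\Lambda y\,(\psi-2\psi_y)_{y=1}=\Lambda\psi-\Lambda yzJ_1'(z).$$
Thus Eq.~(\ref{eq:eig}) holds when $J_1'(z)=0$. For the first zero $\psi$ is positive, so $\Lambda\approx1.180$ is the largest eigenvalue. We will also use that $\psi(x)e^{|x|}$ lies between two positive constants, and that
\be \int e^{-X}dx'=(2+|x|)e^{-|x|},\quad\iint e^{-X}dx\,dx'=6. \label{eq:ints}\ee

The branching ratio is not $c\Lambda$, however. A wire reached by a hop has more neighbors than a typical wire, because the next hop can retrace part of the incoming path before leaving it. Retracing a length $t$ costs a factor $e^{-t}$, so the number of continuations is multiplied by $1+\int_0^\infty e^{-t}dt=2$. This suggests the threshold condition
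\be 2c\Lambda=1,\ee
or $c=z^2/8$. We now prove the theorem by showing that there is no infinite cluster for $2c\Lambda<1$ and that there is one for $2c\Lambda>1$.

\subsection{Below the threshold}

The shortest sequence of wires joining a bonded pair will be called its \emph{route}. We break ties by adding generic infinitesimal amounts to the gaps. Shortest sequences are then unique, so two routes that meet have exactly one segment in common, possibly a single wire. Each route meets finitely many others.

Suppose that a given wire belongs to an infinite cluster. By taking shortest sequences of intersecting routes, we obtain arbitrarily long \emph{chains} of routes that start at this wire and in which only consecutive routes meet. Each route after the first consists of a segment of its predecessor and at most two \emph{arms} of new wires. The next route can attach only to one of these arms. A chain is therefore a tree, whatever loops the suspension contains, and Eqs.~(\ref{eq:gaps}) and (\ref{eq:paths}) bound the mean number of chains.

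We give a chain the weight
\be F=\sum_{\rm arms}\psi(x_v)Z_v+\sqrt\tau\,k^2,\quad
Z_v=\sum_{w\in\rm arm}e^{-t_{vw}}. \label{eq:F}\ee
The first sum runs over the arms of its last route, $v$ is the end of an arm, and $k$ is the number of wires in these arms. By Eq.~(\ref{eq:paths}), a new arm has $\langle Z\rangle\le2$, and new arms have $\langle k^2\rangle\le Au^2$. A chain can be continued in two ways.

(i) The next route has $v$ as one of its ends. It leaves the arm at a wire $w$ and ends at an energy $x'$. Its new arm has length at most $u-X(x_v,x')-t_{vw}$. The mean total weight of such continuations is at most
\begin{align}
&\sum_w\tau\!\int\! dx'\,e^{u-X(x_v,x')-t_{vw}}\,[2\psi(x')+A\sqrt\tau u^2]\nonumber\\
&\qquad\le(2c\Lambda+A\sqrt\tau u^3)\,\psi(x_v)Z_v .
\end{align}
Here we used Eqs.~(\ref{eq:eig}) and (\ref{eq:ints}) and $|x_v|\le u$.

(ii) Neither end of the next route is an end of the last one. The energies of both ends are then so far unconstrained, and each gives a factor $\tau$. There are at most $k^2$ choices of the common segment. Pairs of arms, possibly empty, with total length below $u'$ have weight $(1+u')e^{u'}$. By Eq.~(\ref{eq:ints}), the mean total weight of these continuations is at most
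\be Ak^2\tau^2(1+u)e^u\le(A\sqrt\tau u)\,\sqrt\tau k^2.\ee

Since $\sqrt\tau u^3\to0$, each added route multiplies the mean total weight of the chains by at most $2c\Lambda+o(1)$. For $2c\Lambda<1$ this weight decays geometrically with the number of routes. Every chain that can be continued has $F\ge\sqrt\tau$, so the probability that a long chain exists tends to zero. There is no infinite cluster.

\subsection{Above the threshold}

Let $2c\Lambda>1$. We first construct a growing population of bonded wires on an ideal tree. Next we show that it spreads in space, and finally we embed it in the real suspension. Such comparisons with a branching process are standard in spread-out percolation~\cite{Penrose,BJR}. The new difficulty is that a single hop involves a search among about $1/\tau$ wires, which may be almost $N$.

\emph{Ideal tree.} Give every wire independent Poisson offspring, one for each crossing, distributed as in Sec.~\ref{sec:net}. If the gap is regarded as the age of the parent, each wire gives birth at unit rate. The family of one wire after a time $t$ then has a geometrically distributed size with mean $e^t$.

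Fix a large constant $D$. The ends of our hops, called \emph{sites}, will have $|x|\le D/3$. A \emph{tip} is a wire whose offspring have been generated up to a certain age, such that this age plus its distance from a specified site is at most $2D$. A tip whose site has energy $x$ produces new tips in two stages.

In the first stage its family grows for a time $u-3D$. In the second stage each resulting wire starts a separate family, with the clock $t$ reset to zero. We stop this family at the first birth of a wire $v$ whose energy satisfies $|x'|\le D/3$ and $t+X(x,x')\le D$. If there is no such birth, the family is abandoned. Otherwise $v$ is bonded to the old site by Eq.~(\ref{eq:bond}), and it becomes a new site.

To finish the second stage, take $v$ and each of its ancestors born in that stage. If such a wire is at a distance $t'\le D$ from $v$, we let its own family grow until a time $2D-t'$ after its birth, leaving out the branch that leads to $v$. This moment has not yet passed, since $2D-t'\ge t'$. The members of these disjoint families are the new tips, with site $v$. Their futures are independent, so the tips form a branching process.

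A site born at time $t$ yields on average $e^{2D}(1+\int_0^te^{-t'}dt')$ tips. Families with two candidate sites give a relative correction $O(\tau)$. In the limit, the mean number of new tips per unit $x'$ is
\begin{align}
&\tau e^{u-3D}\int_0^{D-X}e^{t}\,e^{2D}(2-e^{-t})\,dt\nonumber\\
&\qquad=2ce^{-X}\left[1-(1+b/2)e^{-b}\right],
\end{align}
where $b=D-X\ge D/3$. As $D\to\infty$, the largest eigenvalue of this kernel on $|x|\le D/3$ tends to $2c\Lambda$. We choose $D$ so that it exceeds one. The mean number of tips in generation $G$ then grows exponentially with $G$, uniformly in the initial energy.

The fluctuations remain bounded as $\tau\to0$. The number of second-stage families has mean $O(1/\tau)$ and second moment $O(1/\tau^2)$. The number of tips from one family has first and second moments $O(\tau)$. The number of tips in any fixed generation therefore has a bounded second moment.

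\emph{Spreading in space.} Divide a layer of space into cubes of side $\ell=R\sqrt{Gu}$, forming a square lattice. We assign a tip to the cube that contains the midpoint of its wire. Start from a tip in one cube. Call a tip of generation $G$ \emph{confined} if all wires on the paths leading to it through the successive sites have spatial extent below $\ell$ and lie in the concentric cube of side $5\ell$.

By Eq.~(\ref{eq:paths}), the mean population is dominated by lines of descent with $Gu[1+o(1)]$ wires. Each wire displaces the line by the vector between two uniform points of its contour, and the displacements across gaps are negligible. These steps are conditionally symmetric, because inverting a wire about its entry point preserves its distribution. Their mean square lies between $R^2/6$ and $R^2/3$, and their fourth moment is below $AR^4$. Successive steps are correlated only through the weight $(4/\pi)\sin\gamma$ at a crossing, so the memory of direction decays exponentially, uniformly in $M$.

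By the martingale invariance principle~\cite{HH}, the line converges on the scale $\ell$ to an isotropic Brownian path. The fourth moment bound also makes all wires on it, and on the short branches to its sites, small compared with $\ell$. Hence the confined tips in any specified adjacent cube make up at least a fraction $P_0>0$ of the mean population, with $P_0$ independent of $G$.

We choose $G$ so that the mean number of these tips is at least 2. Now start with $m$ tips in one cube. By the Chebyshev inequality, each of the four adjacent cubes receives at least $m$ confined tips with probability at least $1-A/m$. We fix a large $m$ and call this procedure a \emph{step}. A step generates on average at most $A/\tau$ wires. We abort it if it generates more than $A_0/\tau$, which has an arbitrarily small probability for large $A_0$.

\emph{Real suspension.} From now on $B(w)$ includes only wires of extent below $\ell$. We generate the ideal tree one birth at a time and \emph{accept} some of its wires. The \emph{private set} of a newborn wire $w$ consists of the members of $B(w)$ that cross $w$ exactly once and do not belong to $B(w_1)$ for any previously accepted $w_1$. The \emph{loss} of $w$ is the mean number of its ideal offspring that lie in $B(w)$ but outside its private set. It is fixed at birth and does not exceed
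\be \sum_{w_1}\mu[B(w)\cap B(w_1)]+\int\mu(dw')\,\chi(\chi-1). \label{eq:loss}\ee

The offspring of an accepted wire within its private set are taken from the real suspension. All other offspring are drawn from auxiliary independent ensembles. Private sets of accepted wires are disjoint, and each is specified before any part of it is inspected. The resulting tree therefore has exactly the ideal distribution.

We accept a real offspring if it lies in the cube of side $5\ell$ and its loss is at most $\eta$. Each cube is used for at most one step. Hence at most $Q=A/\tau$ accepted wires are near enough to contribute to Eq.~(\ref{eq:loss}). We set
\be \eta=\sqrt{(Q+1)\omega}.\ee
By Eqs.~(\ref{eq:loop1}) and (\ref{eq:loop2}) and the Markov inequality, the possible offspring of a wire that have a loss above $\eta$ have measure at most $(Q+1)\omega/\eta=\eta$. This holds for any $Q$ wires, in particular for those accepted by the end of the step. Thus, apart from confinement, an accepted wire has on average at most $2\eta$ rejected offspring, whatever the earlier history.

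Most rejections are harmless, since most branches never find a site. Suppose that the parent was born at time $t$ of a first stage. Its rejected offspring leads to a site with probability at most $A\tau e^{u-t}\le Ae^{-t}$. By Eq.~(\ref{eq:paths}), the mean sum of $e^{-t}$ over all parents in that stage is at most $u$. In a second stage, a family of $k$ wires finds a site with probability at most $Ak\tau$. Family sizes there have bounded moments, so rejections in successful families have total probability $O(\eta)$. The probability of any harmful rejection in a step is thus at most
\be A\eta u\le A\left(\frac{u^5\ln N}{N\tau}\right)^{1/2}\to0, \label{eq:error}\ee
by the assumption of the theorem.

If there is no harmful rejection, all confined tips are accepted, and their sites are joined to the initial ones by real bonds. So a step succeeds with probability as close to one as we wish, conditionally on all earlier steps. We keep performing steps in unused cubes that have received $m$ tips. A cluster grown in this way is infinite with positive probability if the conditional probability of success stays above a constant larger than the site percolation threshold of the lattice~\cite{GM}.

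To start, we insert $m$ extra wires with $x=0$ into the first cube. If they are placed at random, their losses are below $\eta$ with probability tending to one. They add only finitely many bonds, so the original suspension also has an infinite cluster with positive probability. By ergodicity this probability is one. The theorem is proved.

\section{Summary of Phase Diagrams}\label{sec:regime}

We now return to scaling accuracy and place the power law, regime P, among the other regimes. The result is shown in Table~\ref{tab}.

\begin{table}[b]
\caption{Hopping regimes for $N\gg1$ and $\nu\gg1$. The borders are given up to numerical and logarithmic factors. Regime M exists only for $\delta\gg E_1$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Regime & Temperatures & $\ln(\sigma_0/\sigma)$\\ \hline
NNH & $T>T_P$ & $\nu+E_A/T$\\
P & $T_P/N<T<T_P$ & $\nu\ln(T_P/T)$\\
M & $T_*<T<T_P/N$ & $(T_M/T)^{1/4}$\\
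ES & $T<T_*$ & $(T_{ES}/T)^{1/2}$
\end{tabular}
\end{ruledtabular}
\end{table}

For $T\gg T_P$ the infinite cluster is selected by the gaps alone, at one contact per wire~\cite{Bug}. The energies on it are typical ones, so the conductivity is activated with $E_A\sim W$. This energy is up to $N$ times larger than the value $\max(E_c,\delta)$ of Ref.~\onlinecite{HS2}. When $W\sim E_1$, Eqs.~(\ref{eq:C}) and (\ref{eq:E1}) put the lower border of this regime at
\be T_P\sim\frac{e^2a}{\kappa p^2}\max(1,nLp^2).\ee
For $nLp^2<1$ this temperature depends on neither the concentration nor the length of the wires.

For $T\ll T_P/N$ a volume $R^3$ contains less than one suitable wire, and hops become much longer than $R$. We can then use the localization length $\xi\sim R/\nu$ of Ref.~\onlinecite{HS2}. With Eq.~(\ref{eq:g0}) it gives
\be T_M\sim\frac{1}{g_0\xi^3}\sim\frac{\nu^3W}{N},\quad
T_{ES}\sim\frac{e^2}{\kappa_{\rm eff}\xi}\sim\frac{\nu E_1}{N}.\ee
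At $T=T_P/N$ the Mott exponent is of order $\nu$. It matches the exponent $\nu\ln N$ of regime P up to the logarithm. The ES temperature coincides with that of Ref.~\onlinecite{HS2}. For $W\sim\delta$ the Mott temperature is $N$ times smaller than the one found there.

The two VRH laws meet at
\be T_*\sim\frac{T_{ES}^2}{T_M}\sim\frac{T_P}{N}\left(\frac{E_1}{W}\right)^2.\ee
A Mott regime therefore requires $\delta\gg E_1$. The level spacing is largest in a single-channel wire, where $\delta\sim e^2/\beta\kappa L$ with a material constant $\beta$ estimated in Ref.~\onlinecite{HS2} to be of order one. Equation~(\ref{eq:C}) gives
\be \frac{E_1}{\delta}\sim\frac{\beta}{\min(1,nLp^2)}\gtrsim\beta.\ee
Thus for $\beta\gtrsim1$ there is no parametrically wide Mott regime at any concentration $n\ll n_c$, for either narrow or thick wires. On heating, the ES law gives way directly to the power law. In its lack of a Mott regime the suspension resembles an array of compact granules~\cite{BLV}. For $\beta\ll1$ a Mott regime can survive, over a factor of at most $\beta^{-2}$ in temperature.

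\section{Conclusion}\label{sec:concl}

We have shown that a suspension of strongly overlapping wires has a power-law hopping regime, in a range of temperatures previously assigned to the activated and Mott laws. Its signature is a plateau of $d\ln\sigma/d\ln T$. The height $\nu$ of the plateau is inversely proportional to the concentration and equals the tunneling exponent of the high-temperature conductivity. This relation can be tested without knowing $W$.

The exponent does not rely on the precise form of the bond criterion. For example, Agam and Aleiner~\cite{Agam} argued that occupation correlations suppress the current between levels on opposite sides of the Fermi energy. If all such bonds are removed, the last term of Eq.~(\ref{eq:three}) disappears, and the condition $J_1'(z)=0$ becomes $J_0(z)=0$. The proof is otherwise the same. Then $T_P$ grows by a factor $1.71$, and $\nu$ is unchanged.

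The theory has several limits. The theorem concerns the percolation threshold for independent levels, and our treatment of the Coulomb interaction is a scaling estimate. We have not calculated $\sigma_0$, whose temperature dependence may add a number of order one to $\nu$. Like Ref.~\onlinecite{HS2}, we neglected disorder within the wires, the wire thickness and the logarithmic action of each virtual state~\cite{BLV}. If the last two contribute an action $\zeta$ per intermediate wire, the value of $\nu$ requires $|\zeta|\ll\nu$, and the coefficient in $T_P$ requires $|\zeta|\ln(T_P/T)\ll\nu$. Finally, the factor $\ln^6N$ in the theorem is sufficient but probably far from necessary. The accuracy of Eq.~(\ref{eq:main}) at moderate $N$ remains to be determined.

\end{document}
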